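\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Linear Computation Broadcast:\\ Generic Capacity via Network Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear computation broadcast, a server sends one message to $K$ users. Each user knows some linear functions of the data and wants others. Since the problem contains index coding, a natural goal is its \emph{generic} capacity, the capacity of almost all instances over a large field. This was known for up to three users and for symmetric networks with many users; for general symmetric networks it was known within a factor of two. We determine it for every number of users and all dimensions, with a closed form in the symmetric case. More generally, we find the capacity region with several servers, arbitrary signal spaces and generic side information. Both the converse and the code come from a \emph{network decomposition}. We also show that on almost all instances with many users over a large prime field, vector linear codes lose a factor that can be arbitrarily large. Finally, we obtain the generic rate region of distributed linear computation with arbitrary dimensions.
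\end{abstract}

\section{Introduction}

Many network tasks ask a receiver for linear functions of data about which it already knows other linear functions. Index coding~\cite{BBJK} and the delivery phase of coded caching~\cite{MN} are examples. Their common form is \emph{linear computation broadcast}~\cite{SJ}. A server holds $d$-dimensional data, user $k$ knows $m'_k$ linear functions of it and wants $m_k$ more, and one asks for the shortest broadcast that satisfies everyone.

The capacity is known for two users~\cite{SJ} and for three~\cite{YJ3}. For an unrestricted number of users the problem is at least as hard as index coding. Yao and Jafar~\cite{YJ} therefore asked for the capacity of almost all instances over a large field. They studied the symmetric case $m_k=m$, $m'_k=m'$ over extension fields of growing degree. They found the generic capacity when there are many users ($K>d$ suffices), and bounded it within a factor of two for arbitrary $K$. To our knowledge the general symmetric case has remained open, as has the case of unequal dimensions.

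Our use of decomposition is loosely inspired by the work of Suh, Goela and Gastpar~\cite{SGG} on multicasting a sum over deterministic networks. They split a network into elementary parallel subnetworks, align the source symbols within each, and use a converse to certify, for two users, that the split loses nothing. A broadcast instance with many users usually has no splitting into parallel parts. It does have subnetworks and quotient networks, and we show that these are enough.

In this paper, we determine the generic capacity for all $K$, $d$, $m_k$ and $m'_k$, as the field size grows through arbitrary prime powers. The converse repeatedly cuts a network into a subnetwork and a quotient. It shows that no code beats a convex combination of subnetworks. The code realizes every such combination by stacking subnetworks in layers of a single field symbol, aligned so that each user faces few candidates for its function. Two further results follow: linear codes can be far from optimal on almost all instances, and the same polyhedron solves generic distributed linear computation.

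{\bf Related Work:} An achievable scheme for general $K$-user instances is given in~\cite{MT}. Distributed linear computation goes back to K\"orner and Marton~\cite{KM}. Sun recently showed that its capacity can depend on a cross-ratio~\cite{Sun4}, and found its generic \emph{sum} rate when all observations and the demand have \emph{equal} dimension~\cite{Sun}. That paper and~\cite{YJ} are the closest to ours. Theorem~\ref{thm:dist} gives the whole rate region for arbitrary dimensions.

Several of our tools are known, and we include their proofs in the form we need. Monomial alignment is due to Cadambe and Jafar~\cite{CJ}; see also~\cite{real}. It was brought to computation broadcast in~\cite{YJ}, and a version with sets, valid for all prime powers, appears in~\cite{Sun}. Lemma~\ref{lem:entropy} is a finite-field form of the Brascamp--Lieb and Anantharam--Jog--Nair inequalities~\cite{Christ,AJN,LN}, proved by the splitting method of~\cite{CLL,BCCT}. Lemma~\ref{lem:generic} is a two-step form of Reineke's counting recursion~\cite{Reineke}. The dichotomy in Lemma~\ref{lem:sym} belongs to the theory of quiver representations~\cite{Kac} and also underlies~\cite{Sun}. Claim~\ref{claim:mult} uses the Frobenius argument of Hochster and Huneke~\cite{HH}.

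\section{Model}
\label{sec:model}

There are $T$ servers and $K$ users. The problem of~\cite{SJ,YJ3,YJ} is the case $T=1$. Server $t$ holds $L$ data vectors, the columns of $X_t\in\F^{d_t\times L}$. All entries are independent and uniform. Let $d=\sum_t d_t\ge1$, and let $X\in\F^{d\times L}$ be the stack of the $X_t$. Server $t$ sends to all users a function $M_t$ of $X_t$ that takes at most $q^{LR_t}$ values.

User $k$ has a \emph{signal matrix} $\bU_k\in\F^{n_k\times d}$ and a matrix $\bG_k\in\F^{m'_k\times n_k}$ of full row rank. It knows $\bG_k\bU_kX$ and must recover $\bU_kX$. A tuple $R=(R_1,\dots,R_T)$ is achievable if there are codes whose error probability tends to zero as $L\to\infty$. The capacity region $\cR$ is the closure of the set of achievable tuples. For $T=1$ its least element is the \emph{cost} $\Delta$, and the capacity is $1/\Delta$. Entropies are in $q$-ary units, and $\mathbf 1$ is the all-ones vector.

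\begin{remark}
A user that knows $\mathbf V'_kX$ and wants $\mathbf V_kX$, with $m'_k$ and $m_k$ rows, fits this model. Take $n_k=m'_k+m_k$, $\bU_k=[\mathbf V'_k;\mathbf V_k]$ and $\bG_k=[\mathbf I\ \mathbf 0]$. $\square$
\end{remark}

\begin{definition}[Generic Capacity]
Fix the dimensions and draw all entries of $\mathbf V'_k,\mathbf V_k$ independently and uniformly from $\F$. A closed set $\cR_g$ is the \emph{generic capacity region} if, for every $\epsilon>0$,
\[
\Pr\{\cR_g+\epsilon\mathbf 1\subseteq\cR\subseteq\cR_g\}\to1
\]
as $q\to\infty$ through prime powers. For $T=1$ its least element is the \emph{generic cost} $\Delta_g$.
\end{definition}

\begin{definition}[Subnetwork and Quotient]
A \emph{network} $\bU$ of dimension $\alpha=(d_1,\dots,d_T;n_1,\dots,n_K)$ consists of spaces $E_t$ and $F_k$ of these dimensions and linear maps $\bU_k:E\to F_k$, where $E=\bigoplus_tE_t$. A \emph{subnetwork} $Y$ consists of subspaces $W_t\subseteq E_t$ and $Z_k\subseteq F_k$ with $\bU_kW\subseteq Z_k$, where $W=\bigoplus_tW_t$. The \emph{quotient} $\bU/Y$ has the spaces $E_t/W_t$ and $F_k/Z_k$ and the induced maps.
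\end{definition}

Let $\Gamma(\bU)$ be the finite set of dimensions $(v;u)$ of subnetworks. Let $\cP(\bU)$ be the set of real vectors $(v;u)$ such that $v\le\bar v$ and $u\ge\bar u$ for some $(\bar v;\bar u)$ in the convex hull of $\Gamma(\bU)$. A \emph{weight} is a linear function
\[
\theta(v;u)=\sum_ta_tv_t-\sum_kb_ku_k,\qquad a_t,b_k\ge0 .
\]
We write $\theta(Y)$ for $\theta(\dim Y)$ and put $f_{\bU}(\theta)=\max_Y\theta(Y)$. By convex separation,
\begin{equation}
\label{eq:dual}
\cP(\bU)=\{(v;u):\theta(v;u)\le f_{\bU}(\theta)\text{ for all weights }\theta\}.
\end{equation}
Finally, define
\begin{equation}
\cR^*(\bU)=\{R:(d_1-R_1,\dots,d_T-R_T;\,m'_1,\dots,m'_K)\in\cP(\bU)\}.
\end{equation}

\section{Main Results}

\subsection{Arbitrary Signal Matrices}

\begin{theorem}[Outer Bound]
\label{thm:outer}
Every instance over every finite field satisfies $\cR\subseteq\cR^*(\bU)$.
\end{theorem}
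\begin{proof}See Section~\ref{sec:outer}.\end{proof}

\begin{theorem}[Achievability]
\label{thm:inner}
Fix the dimensions and $\epsilon>0$. Let $\bU$ be arbitrary, and draw the $\bG_k$ independently and uniformly among matrices of full row rank. With probability tending to one as $q\to\infty$, uniformly in $\bU$, every tuple in $\cR^*(\bU)+\epsilon\mathbf 1$ is achieved with $L=1$ and zero error.
\end{theorem}
\begin{proof}See Section~\ref{sec:inner}.\end{proof}

\begin{remark}
For one server, the cost given by the two theorems is the value of a linear program over probability distributions $\lambda$ on subspaces $W\subseteq\F^d$:
\[
d-\max\Big\{\sum_W\lambda_W\dim W:\ \sum_W\lambda_W\dim\bU_kW\le m'_k\text{ for all }k\Big\}.\quad\square
\]
\end{remark}

\subsection{Generic Network}

For generic instances the region depends only on the dimensions. Define
\[
\langle(v;u),(v';u')\rangle=\sum_tv_tv'_t+\sum_ku_ku'_k-\Big(\sum_tv_t\Big)\Big(\sum_ku'_k\Big).
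\]

\begin{definition}[Generic Decomposition]
\label{def:rec}
For a weight $\theta$, define $\beta_\theta(\alpha)$ recursively, with $\beta_\theta(0)=0$. A \emph{split} of $\alpha\ne0$ is an integer vector $0\le\beta\le\alpha$, other than $0$ and $\alpha$, such that
\begin{equation}
\label{eq:split}
\beta_\theta(\beta)=\beta,\qquad\beta_\theta(\alpha-\beta)=0,\qquad\langle\beta,\alpha-\beta\rangle=0 .
\end{equation}
If a split exists, $\beta_\theta(\alpha)$ is that split. Otherwise $\beta_\theta(\alpha)=\alpha$ if $\theta(\alpha)\ge0$, and $\beta_\theta(\alpha)=0$ if $\theta(\alpha)<0$.
\end{definition}

\begin{theorem}[Generic Capacity Region]
\label{thm:generic}
Each $\alpha$ has at most one split. With $n_k=m_k+m'_k$, the generic capacity region is
\begin{equation}
\label{eq:generic}
\cR_g=\Big\{R:\sum_ta_t(d_t-R_t)-\sum_kb_km'_k\le\theta(\beta_\theta(\alpha))\text{ for all weights }\theta\Big\}.
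\end{equation}
A finite set of weights, computable from $\alpha$, suffices.
\end{theorem}
\begin{proof}See Section~\ref{sec:generic}.\end{proof}

\subsection{Symmetric Network}

Let $T=1$, $m_k=m\ge1$, $m'_k=m'$ and $n=m+m'$. Put
\[
\varphi(x)=\frac1{K(1-x)},\qquad x_0=0,\qquad x_{i+1}=\varphi(x_i)\ \text{ while }x_i<1 .
\]
The set of \emph{balanced fractions} is
\[
\cB_K=\{x_i\}_i\ \cup\ \{1-x_i\}_i\ \cup\ \{x\in[0,1]:Kx(1-x)\ge1\}.
\]

\begin{theorem}[Symmetric Network]
\label{thm:sym}
If $n>d$, then $\Delta_g=\max\{d-m',0\}$. If $n\le d$, let $x_-$ be the largest element of $\cB_K$ that is at most $n/d$, and $x_+$ the smallest that is at least $n/d$. Then
\begin{equation}
\label{eq:sym}
\Delta_g=\max\Big\{d-\frac{m'}{x_-},\ \frac m{x_+}\Big\},
\end{equation}
where the first term is omitted if $x_-=0$.
\end{theorem}
\begin{proof}See Section~\ref{sec:sym}.\end{proof}

\begin{remark}[Comparison to the Many-User Formula]
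For $n<d$, the many-user cost of~\cite{YJ} is $dm/n$. By~\eqref{eq:sym}, this value holds as soon as $K\ge d^2/(n(d-n))$. For instance, five users suffice whenever $1/3\le n/d\le2/3$, however large $d$ is. Between balanced fractions the cost can be smaller. Take $K=4$, so that $x_i=i/(2i+2)$, and $(d,m,m')=(10,1,2)$. The network $(d,n)=(10,3)$ decomposes into a subnetwork $(4,1)$ and a quotient $(6,2)$. Here $\Delta_g=3$, which is below each of $dm/n$, $Km$ and $d-m'$. $\square$
\end{remark}

The code of Theorem~\ref{thm:inner} is not $\F$-linear. The next result shows that this cannot be avoided.

\begin{theorem}[Linear Codes]
\label{thm:linear}
Let $n\le d$ and $\epsilon>0$. There is $K_0=K_0(d,\epsilon)$ such that the following holds for $K\ge K_0$ with probability $1-O(1/q)$ over the generic symmetric instance. Every $\F$-linear code, of any block length and with error probability below $1/2$, has rate at least $d-m'-\epsilon$.
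\end{theorem}
\begin{proof}See Section~\ref{sec:linear}.\end{proof}

\begin{remark}
Take $d$ even, $m=1$, $m'=d/2-1$ and $K$ large. Then $\Delta_g=2$, while linear codes need rate at least $d/2$. Over a large prime field, where every additive code is $\F$-linear, nonlinear codes thus gain a factor of at least $d/4-o(1)$ on almost every instance. Earlier separations such as~\cite{BKL} use specially built instances. $\square$
\end{remark}

\subsection{Distributed Linear Computation}

In this problem~\cite{Sun4,Sun} the data $w\in\F^{\mu\times L}$ are uniform. Encoder $t$ sees $X_t=\mathbf H_tw$, with $\mathbf H_t\in\F^{d_t\times\mu}$, and sends a message of rate $R_t$. One decoder wants $\mathbf Dw$, with $\mathbf D\in\F^{\nu\times\mu}$. Assume $1\le\nu\le\mu\le d=\sum_td_t$; if $\mu>d$, a generic demand cannot be computed. The generic region is defined as before, with uniform $\mathbf H_t$ and $\mathbf D$.

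\begin{theorem}[Distributed Computation]
\label{thm:dist}
The generic rate region is~\eqref{eq:generic} with $K=1$, $n_1=d-\mu+\nu$ and $m'_1=d-\mu$.
\end{theorem}
\begin{proof}See Section~\ref{sec:dist}.\end{proof}

\section{Proof of Theorem~\ref{thm:outer}}
\label{sec:outer}

\begin{lemma}[Entropy Decomposition]
\label{lem:entropy}
Let $\bU$ be a network, and let $X_t\in E_t^L$ be independent with arbitrary distributions. For every weight $\theta$,
\[
\Phi:=\sum_ta_tH(X_t)-\sum_kb_kH(\bU_kX)\le Lf_{\bU}(\theta).
\]
\end{lemma}

We first use the lemma. Let $M=(M_1,\dots,M_T)$. Each $M_t$ depends on $X_t$ alone, so the $X_t$ remain independent given $M$. For a sequence of codes with vanishing error,
\begin{align*}
L\Big(\sum_ta_t(d_t-R_t)-\sum_kb_km'_k\Big)-o(L)
&\overset{(a)}{\le}\sum_ta_tH(X_t|M)-\sum_kb_kH(\bU_kX|M)\\
&\overset{(b)}{\le}Lf_{\bU}(\theta).
\end{align*}
Step $(a)$ uses $H(X_t|M)=H(X_t|M_t)\ge L(d_t-R_t)$ and Fano's inequality, which gives
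\[
H(\bU_kX|M)\le H(\bG_k\bU_kX)+o(L)\le Lm'_k+o(L).
\]
Step $(b)$ applies Lemma~\ref{lem:entropy} for each value of $M$. The theorem follows from~\eqref{eq:dual}.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
For $W=\bigoplus_tW_t$ write $\theta(W)=\sum_ta_t\dim W_t-\sum_kb_k\dim\bU_kW$. Since $b_k\ge0$, we have $f_{\bU}(\theta)=\max_W\theta(W)$. We use induction on $T+K+d$. If $d=0$ then $\Phi=0$, and if $K=0$ then $\Phi\le L\theta(E)$. So assume $T,K,d\ge1$.

Fix the distribution of $X$. By homogeneity it suffices to show that the linear function $\Phi-Lz$ of $(a,b,z)$ is nonpositive on the polyhedron
\[
a,b\ge0,\qquad\sum_ta_t+\sum_kb_k=1,\qquad z\ge\theta(W)\ \text{ for all }W.
\]
This polyhedron contains no line, and the function is bounded above on it. Hence the maximum is attained at a vertex, where at least $T+K$ of the inequalities are tight. There are three cases.

\emph{(i) Some coefficient is zero.} If $b_k=0$, delete user $k$. If $a_t=0$, condition on $X_t$, which does not increase any $H(\bU_kX)$, and delete server $t$. Neither deletion increases $f_{\bU}(\theta)$, so induction applies.

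\emph{(ii) Some $W\ne0,E$ is tight.} Then $\theta(W)=z=f_{\bU}(\theta)$. Let $Y$ be the subnetwork $(W_t;\bU_kW)$. We have $f_Y(\theta)=z$. We also have $f_{\bU/Y}(\theta)=0$, because $W'/W$ has value $\theta(W')-\theta(W)\le0$ in the quotient. Let $\bar X_t$ be $X_t$ modulo $W_t^L$, and let $\bar\bU_k$ be the quotient maps. Since $\bar\bU_k\bar X$ is a function of $\bU_kX$ and also of $\bar X$,
\begin{align*}
H(X_t)&=H(\bar X_t)+H(X_t|\bar X),\\
H(\bU_kX)&\ge H(\bar\bU_k\bar X)+H(\bU_kX|\bar X).
\end{align*}
The $\bar X_t$ are independent inputs of $\bU/Y$. Given $\bar X$, the $X_t$ are translates of independent inputs of $Y$. Induction for both networks gives $\Phi\le0+Lz$.

\emph{(iii) Otherwise} only $W=0$ and $W=E$ can be tight. So $T=K=1$, both are tight, $z=0$, and $a_1,b_1>0$. From $\theta(\ker\bU_1)\le0$, the map $\bU_1$ is injective. Then $\theta(E)=0$ gives $a_1=b_1$, and $\Phi=0$.
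\end{proof}

\section{Achievability Proof of Theorem~\ref{thm:inner}}
\label{sec:inner}

\subsection{Achievability via Aligned Sets}

We need large sets of data vectors whose images under every $\bU_k$ are small. Let $J$ be the number of integer vectors between $0$ and $\alpha$.

\begin{lemma}[Aligned Sets]
\label{lem:sets}
Fix $0<\eta<1$. For all large $q$ and every $\bU$, there is a family of at most $(1+\log_2q)^J$ nonempty sets $\cS=\cS_1\times\dots\times\cS_T$, with $\cS_t\subseteq\F^{d_t}$, such that:
\begin{enumerate}
\item[$(1)$] every member satisfies $|\bU_k(\cS-\cS)|\le q^{(1-\eta)m'_k}$ for all $k$;
\item[$(2)$] for each $R\in\cR^*(\bU)$, some member satisfies $\log_q|\cS_t|\ge d_t-R_t-2\eta d-o(1)$ for all $t$.
\end{enumerate}
The threshold on $q$ and the term $o(1)$ do not depend on $\bU$ or $R$.
\end{lemma}

The family does not depend on the $\bG_k$. A fixed nonzero vector lies in $\ker\bG_k$ with probability
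\[
\frac{q^{n_k-m'_k}-1}{q^{n_k}-1}\le q^{-m'_k}.
\]
If $m'_k=0$, then $\bU_k(\cS-\cS)=\{0\}$. By item $(1)$ and the union bound, except with probability $K(1+\log_2q)^Jq^{-\eta}$, each $\bG_k$ is injective on $\bU_k\cS$ for every member $\cS$. Assume this event, and given $R$ take the member from item $(2)$.

The space $\F^{d_t}$ is covered by at most $(1+d\ln q)q^{d_t}/|\cS_t|$ translates of $\cS_t$. Indeed, if we draw more than $(d\ln q)q^{d_t}/|\cS_t|$ uniform translates, the expected number of uncovered points is below one. Server $t$ sends the index of a translate $\tau_t+\cS_t$ that contains $X_t$. Every user then knows $\tau=(\tau_1,\dots,\tau_T)$, and $X-\tau\in\cS$. User $k$ computes $\bG_k\bU_k(X-\tau)$ from its side information. By injectivity it finds $\bU_k(X-\tau)$, and hence $\bU_kX$.

The rate of server $t$ is at most $R_t+2\eta d+o(1)$. Taking $\eta=\min\{1/2,\epsilon/(3d)\}$ proves the theorem.

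\subsection{Proof of Lemma~\ref{lem:sets}}

\emph{(i) Subnetworks.} For each element $(v^i;u^i)$ of $\Gamma(\bU)$, fix a subnetwork of that dimension. Let the columns of $\mathbf B^i_t$ and $\mathbf C^i_k$ be bases of its spaces $W_t$ and $Z_k$, and put $\mathbf B^i=\operatorname{diag}(\mathbf B^i_1,\dots,\mathbf B^i_T)$. Then
\[
\bU_k\mathbf B^i=\mathbf C^i_k\mathbf E^i_k
\]
for a matrix $\mathbf E^i_k$ with $u^i_k$ rows and at most $d$ columns. List the entries of all $\mathbf B^i_t$ and $\mathbf E^i_k$ as $\xi_1,\dots,\xi_h$. Pad the list with zeros so that $h$ depends only on $\alpha$.

\emph{(ii) Alphabet.} Consider the integer polynomials in $h$ variables that have degree at most $s$ and whose coefficients have absolute sum at most $(2d)^s$. Let $\cA_s\subseteq\F$ be the set of their values at $(\xi_1,\dots,\xi_h)$. Then $\cA_s\subseteq\cA_{s+1}$ and $\cA_s-\cA_s\subseteq\cA_{s+1}$. If the vectors $c,c'$ have entries in $\cA_s$, then $\mathbf B^i_tc$ and $\mathbf E^i_k(c-c')$ have entries in $\cA_{s+1}$. Moreover,
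\[
2\le|\cA_s|\le\big(2(2d)^s+1\big)^{(s+1)^h}.
\]
Thus $\log|\cA_s|$ is bounded by a fixed polynomial in $s$. It cannot grow by the factor $1/(1-\eta)$ at every second step for long. So there is an $s$, bounded in terms of $\alpha$ and $\eta$, with
\[
\log|\cA_s|\ge(1-\eta)\log|\cA_{s+2}|.
\]
Fix this $s$. Then $|\cA_{s+2}|\le\kappa$ for a constant $\kappa=\kappa(\alpha,\eta)$.

\emph{(iii) Layers.} Let $N=\lfloor\log q/\log|\cA_{s+2}|\rfloor$. Then $N\le\log_2q$, $N\to\infty$ uniformly in $\bU$, and
\begin{equation}
\label{eq:layers}
(q/\kappa)^{1-\eta}\le|\cA_s|^N\le|\cA_{s+2}|^N\le q.
\end{equation}
There are $g_1,\dots,g_N\in\F$ with $\sum_rg_re_r\ne0$ for every nonzero $e\in\cA_{s+2}^N$. Indeed, there are fewer than $q$ such $e$, and each fails with probability $1/q$ for uniform $g$.

Consider all tuples of nonnegative integers $(N_i)$ with
\begin{equation}
\label{eq:alloc}
\sum_iN_i\le N,\qquad\sum_iN_iu^i_k\le(1-\eta)Nm'_k\quad\text{for all }k.
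\end{equation}
There are at most $(N+1)^J$ of them. For each tuple, assign subnetwork $i$ to $N_i$ of the layers $r=1,\dots,N$. Write $i(r)$ for the subnetwork of layer $r$, and omit unassigned layers from sums. Put
\[
\cS_t=\Big\{\sum_rg_r\mathbf B^{i(r)}_tc_{t,r}:\ c_{t,r}\text{ has entries in }\cA_s\Big\}.
\]

\emph{(iv) Counting.} Every element of $\bU_k(\cS-\cS)$ has the form $\sum_rg_r\mathbf C^{i(r)}_ke_r$, where $e_r$ has $u^{i(r)}_k$ entries, all in $\cA_{s+1}$. By~\eqref{eq:layers} and~\eqref{eq:alloc},
\[
|\bU_k(\cS-\cS)|\le|\cA_{s+1}|^{\sum_iN_iu^i_k}\le q^{(1-\eta)m'_k}.
\]
This is item $(1)$.

By the choice of $g$, applied in each coordinate, an element of $\cS_t$ determines all the vectors $\mathbf B^{i(r)}_tc_{t,r}$. It therefore determines all $c_{t,r}$, and
\[
|\cS_t|=|\cA_s|^{\sum_iN_iv^i_t}.
\]
Given $R\in\cR^*(\bU)$, choose a distribution $\lambda$ with $\bar v_t:=\sum_i\lambda_iv^i_t\ge d_t-R_t$ and $\sum_i\lambda_iu^i_k\le m'_k$. The integers $N_i=\lfloor(1-\eta)\lambda_iN\rfloor$ satisfy~\eqref{eq:alloc}. By~\eqref{eq:layers},
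\[
\log_q|\cS_t|\ge(1-\eta)^2(1-\log_q\kappa)\,\bar v_t-\frac{Jd}N\ge\bar v_t-2\eta d-o(1).
\]
This is item $(2)$. \hfill$\square$

\section{Proof of Theorems~\ref{thm:generic} and~\ref{thm:sym}}

\subsection{Generic Network}
\label{sec:generic}

Sums and intersections of subnetworks, taken space by space, are subnetworks. They satisfy
\begin{equation}
\label{eq:modular}
\theta(Y+Y')+\theta(Y\cap Y')=\theta(Y)+\theta(Y').
\end{equation}
Hence the sum of two maximizers of $\theta$ is a maximizer, and there is a unique largest maximizer $Y^*$.

\begin{lemma}[Generic Decomposition]
\label{lem:generic}
Fix $\theta$ and $\alpha$. There is at most one split. If $\bU$ is a uniformly random network of dimension $\alpha$, then $\dim Y^*=\beta_\theta(\alpha)$ with probability $1-O(1/q)$. Moreover, $\beta_\theta(\alpha)$ is the only vector $0\le\beta\le\alpha$ that satisfies~\eqref{eq:split}.
\end{lemma}
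\begin{proof}See Appendix~\ref{app:generic}.\end{proof}

For fixed $\alpha$, the set $\Gamma(\bU)$ is one of finitely many subsets of an integer box. Each subset gives a polyhedron described by finitely many weights. Let $\Theta$ collect all these weights; it is computable from $\alpha$. By Lemma~\ref{lem:generic}, with probability $1-O(1/q)$ we have $f_{\bU}(\theta)=\theta(\beta_\theta(\alpha))$ for all $\theta\in\Theta$. On this event $\cP(\bU)$ equals a fixed polyhedron $\cP_\alpha$. Applying the lemma to any one further weight gives
\begin{equation}
\label{eq:support}
\max_{\cP_\alpha}\theta=\theta(\beta_\theta(\alpha))\quad\text{for every weight }\theta.
\end{equation}
So $\cR^*(\bU)$ equals~\eqref{eq:generic} with probability $1-O(1/q)$.

It remains to match the distribution in Theorem~\ref{thm:inner}. Let $\mathbf Q_k$ be independent uniform invertible $n_k\times n_k$ matrices. If the $\bU_k$ are uniform, then $(\mathbf Q_k\bU_k,[\mathbf I\ \mathbf 0])_k$ is a generic instance. It has the same side information as $(\bU_k,[\mathbf I\ \mathbf 0]\mathbf Q_k)_k$, and equivalent demands. The matrices $[\mathbf I\ \mathbf 0]\mathbf Q_k$ are uniform of full row rank and independent of $\bU$. Theorems~\ref{thm:outer} and~\ref{thm:inner} now prove Theorem~\ref{thm:generic}.

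\subsection{Symmetric Network}
\label{sec:sym}

Write $(v,u)$ for $(v;u,\dots,u)$, and call $u/v$ its \emph{slope}. We have
\[
\Delta_g=d-\max\{v:(v,m')\in\cP_\alpha\},\qquad\alpha=(d,n).
\]
If $n>d$, all $\bU_k$ are injective with high probability. Every subnetwork then has $u_k\ge v$, and $(0,0)$ and $(d,d)$ occur. So the maximum is $\min\{d,m'\}$, as claimed. From now on let $n\le d$.

For $s\ge0$ let $\theta_s(v;u)=sv-\frac1K\sum_ku_k$, and write $\beta_s$ for $\beta_{\theta_s}$. Permuting the users preserves $\theta_s$ and the uniform distribution, so $\beta_s(\alpha)$ has the form $(v,u)$. If $(v,u)$ has slope $y$, then
\begin{equation}
\label{eq:euler}
\langle(v,u),(v',u')\rangle=v\big(v'-K(1-y)u'\big).
\end{equation}
A \emph{gap} is a component of $[0,1]\setminus\cB_K$.

\begin{lemma}
\label{lem:gaps}
The set $\cB_K$ is closed and contains $0$ and $1$. Every gap has the form $(x,\varphi(x))$, and its endpoints are the slopes of two nonnegative vectors that form a basis of $\mathbb Z^2$. If $x\in\cB_K$, $x<1$ and $\varphi(x)>x$, then $(x,\varphi(x))$ is a gap.
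\end{lemma}
\begin{proof}See Appendix~\ref{app:gaps}.\end{proof}

\begin{lemma}
\label{lem:sym}
Let $\alpha=(d,n)$ with $d\ge1$ and $0\le n\le d$, and put $x=n/d$.
\begin{enumerate}
\item[$(1)$] If $x\in\cB_K$, then $\beta_x(\alpha)=\alpha$.
\item[$(2)$] If $x$ lies in the gap $(x_-,x_+)$, then $\alpha=\gamma_-+\gamma_+$ for nonzero integer vectors $\gamma_\pm\ge0$ of slopes $x_\pm$. Moreover, $\beta_s(\alpha)=\gamma_-$ for $x_-\le s<x_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$.

For item $(2)$, Lemma~\ref{lem:gaps} supplies $\gamma_\pm$, and their first coordinates are below $d$. By item $(1)$, with high probability every subnetwork of a random network of dimension $\gamma_\pm$ satisfies $\frac1K\sum_ku_k\ge x_\pm v$. Its weight is then at most $(s-x_\pm)v$. For $s\ge x_-$, the whole network of dimension $\gamma_-$ attains the largest value of this bound, so $\beta_s(\gamma_-)=\gamma_-$. For $s<x_+$, every nonzero subnetwork of the network of dimension $\gamma_+$ has negative weight, so $\beta_s(\gamma_+)=0$. Finally, $\langle\gamma_-,\gamma_+\rangle=0$ by~\eqref{eq:euler} and $x_+=\varphi(x_-)$. Thus $\gamma_-$ is the split.

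For item $(1)$ with $x=1$, the $\bU_k$ are invertible with high probability. No subnetwork then has weight above $\theta_1(\alpha)=0$, so $\beta_1(\alpha)=\alpha$. Now let $x<1$. Put $\beta=\beta_x(\alpha)=(v,u)$ and $\gamma=\alpha-\beta=(v',u')$, and suppose $\gamma\ne0$. By~\eqref{eq:split}, $\beta_x(\gamma)=0$, so $\theta_x(\gamma)<0$. Since $\theta_x(\alpha)=0$, we get $\theta_x(\beta)>0$. Hence $v>0$, the slope $y$ of $\beta$ is below $x$, and $u'>xv'$. Now~\eqref{eq:split} and~\eqref{eq:euler} show that $v'>0$ and that $\gamma$ has slope $\varphi(y)$. Therefore
\[
x<\varphi(y)<\varphi(x).
\]
By Lemma~\ref{lem:gaps}, the slope of $\gamma$ lies in the gap $(x,\varphi(x))$. Since $v'<d$, item $(2)$ gives $\beta_x(\gamma)\ne0$, a contradiction.
\end{proof}

We can now prove~\eqref{eq:sym}. Let $(v,m')\in\cP_\alpha$. If $x=n/d\in\cB_K$, then~\eqref{eq:support} gives $xv\le m'$. Equality is attained on the segment from $0$ to $\alpha$. So $\Delta_g=d-m'/x=m/x$.

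If $x$ lies in a gap, then $\max_{\cP_\alpha}\theta_s=\theta_s(\gamma_-)$ for $x_-\le s<x_+$. By continuity this also holds at $s=x_+$. We have $\theta_{x_-}(\gamma_-)=0$ and $\theta_{x_+}(\gamma_-)=\theta_{x_+}(\alpha)=x_+d-n$. The two endpoints therefore give
\[
x_-v\le m',\qquad v\le d-m/x_+ .
\]
The points $0$, $\gamma_-$ and $\alpha$ lie in $\cP_\alpha$. If $m'$ is below the second coordinate of $\gamma_-$, the segment from $0$ to $\gamma_-$ attains the first bound. Otherwise the segment from $\gamma_-$ to $\alpha$ attains the second. This proves Theorem~\ref{thm:sym}.

\section{Proof of Theorem~\ref{thm:linear}}
\label{sec:linear}

View each $\bU_k$ as a point of $\F^\ell$, where $\ell=nd$. Put $\delta=\lceil d^4/\epsilon\rceil$ and $K_0=\binom{\delta+d^2}{d^2}$. The polynomials on $\F^\ell$ of degree at most $\delta$ form a space of dimension at most $K_0$. A fixed nonzero member vanishes at a uniform point with probability at most $\delta/q$. Reveal the points one at a time. With probability at least $1-K_0\delta/q$, each of the first $K_0$ points lowers the dimension of the space of members vanishing so far, until it is zero. On this event, no nonzero polynomial of degree at most $\delta$ vanishes at all the $\bU_k$. Assume this event.

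Let a linear encoder have kernel $W\subseteq\F^{d\times L}$. Its rate is at least $d-(\dim W)/L$. If some $X\in W$ had $\mathbf V'_kX=0$ and $\bU_kX\ne0$, user $k$ would err with probability at least $1-1/q\ge1/2$. So the maps $X\mapsto\bU_kX$ and $X\mapsto\mathbf V'_kX$ have the same rank on $W$.

Let $\mathbf Y$ be a $j\times d$ matrix of indeterminates. Let $r_j$ be the rank of $X\mapsto\mathbf YX$ on $W$, over the field of rational functions. Then $r_j\le jL$ and $r_d=\dim W$. The sequence $r_j$ is concave, because this rank is submodular in the set of rows of $\mathbf Y$ and depends only on their number. With $e=r_n-r_{m'}$, concavity gives
\begin{equation}
\label{eq:concave}
\dim W\le r_{m'}+\frac{d-m'}m\,e\le m'L+de.
\end{equation}

Suppose $e\ge1$. Take $j=n$ and choose a nonzero $r_n\times r_n$ minor. It is a polynomial of degree $r_n$ in $\mathbf Y$. At $\mathbf Y=\bU_k$ the rank is at most $r_{m'}$. After constant row operations, $e$ rows of the minor vanish at that point, so the minor vanishes there to order at least $e$. Claim~\ref{claim:mult} below gives $\ell r_n/e>\delta$. Hence $e<\ell nL/\delta\le d^3L/\delta$, which also holds if $e=0$. By~\eqref{eq:concave}, $\dim W\le(m'+\epsilon)L$, and the theorem follows.

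\begin{claim}
\label{claim:mult}
Suppose a nonzero $P\in\F[y_1,\dots,y_\ell]$ of degree $r$ vanishes to order at least $e\ge1$ at each point of a set $\mathcal Z\subseteq\F^\ell$. Then some nonzero polynomial of degree at most $\ell r/e$ vanishes on $\mathcal Z$.
\end{claim}
\begin{proof}
Let $Q$ be a power of $q$ and $j=\lceil\ell Q/e\rceil$. Write
\[
P^j=\sum_cy^cP_c(y_1^Q,\dots,y_\ell^Q),\qquad c\in\{0,\dots,Q-1\}^\ell .
\]
At $z\in\mathcal Z$ the polynomial $P^j$ vanishes to order at least $\ell Q$. So it lies in the ideal generated by the polynomials $(y_i-z_i)^Q=y_i^Q-z_i$. Modulo this ideal $P^j$ equals $\sum_cy^cP_c(z)$, and the monomials $y^c$ are linearly independent. Hence every $P_c$ vanishes on $\mathcal Z$. Some $P_c$ is nonzero, and its degree is at most $jr/Q\le\ell r/e+r/Q$. Degrees are integers, so a large $Q$ gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:dist}}
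\label{sec:dist}

\subsection{Achievability Proof}

Let $\mathbf H$ be the stack of the $\mathbf H_t$. With probability $1-O(1/q)$, $\mathbf H$ is injective and $\mathbf D$ is surjective. Condition on this. Put $C=\operatorname{im}\mathbf H$ and $C_0=\mathbf H(\ker\mathbf D)$. By invariance under invertible maps of $\F^d$, the pair $C_0\subseteq C$ is a uniform pair of nested subspaces of dimensions $\mu-\nu$ and $\mu$.

Choose surjective matrices $\bU_1\in\F^{n_1\times d}$ and $\bG_1\in\F^{m'_1\times n_1}$ uniformly, subject to $\ker\bU_1=C_0$ and $\ker\bG_1\bU_1=C$. Every nested pair arises from the same number of such matrices. So $\bU_1$ and $\bG_1$ are independent and uniform among surjective matrices. The law of $\bU_1$ is within $O(1/q)$ of uniform in total variation. By Section~\ref{sec:generic}, $\cR^*(\bU)$ equals~\eqref{eq:generic} with probability $1-O(1/q)$.

The code of Theorem~\ref{thm:inner} is correct for every input, so apply it to $X=\mathbf Hw$. The side information $\bG_1\bU_1X$ is zero and hence known. The decoded value $\bU_1X$ determines $\mathbf Dw$.

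\subsection{Proof of Outer Bound}

The $X_t$ are now dependent, so Theorem~\ref{thm:outer} does not apply. As in~\cite{Sun}, we compare the remaining entropy of the data with that of the observations. Write $f(a)$ for $f_{\bU}(\theta)$ with coefficients $a$ and $b_1=1$. By~\eqref{eq:dual} and $R\ge0$, it suffices to show that for all $a\ge0$,
\begin{equation}
\label{eq:distgoal}
\sum_ta_t(d_t-R_t)-(d-\mu)\le f(a).
\end{equation}

First let all $a_t\le1$. Let $\pi_t$ be the projection onto the $t$-th block. For a subspace $V\subseteq C_0$, the space $W=\bigoplus_t\pi_tV$ contains $V$. So $\dim\bU_1W\le\dim W-\dim V$, and
\begin{equation}
\label{eq:kernel}
\dim V-\sum_t(1-a_t)\dim\pi_tV\le f(a).
\end{equation}
Put $h_t=H(M_t)\le LR_t$. Then
\begin{align*}
L\mu-\sum_th_t-o(L)&\overset{(a)}{\le}H(X|M,\mathbf Dw)\\
&\overset{(b)}{\le}\sum_t(1-a_t)H(X_t|M,\mathbf Dw)+Lf(a)\\
&\overset{(c)}{\le}\sum_t(1-a_t)(Ld_t-h_t)+Lf(a).
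\end{align*}
Step $(a)$ uses $H(X)=L\mu$ and Fano's inequality. For $(b)$, note that given $(M,\mathbf Dw)$ the matrix $X$ lies in a coset of $C_0^L$. Apply Lemma~\ref{lem:entropy} to the network with one server space $C_0$ and the maps $\pi_t$, and use~\eqref{eq:kernel}. Step $(c)$ uses $H(X_t|M_t)=H(X_t)-h_t$. Rearranging gives~\eqref{eq:distgoal}.

For general $a$, let $\bar a_t=\min\{a_t,1\}$. If $\bar a_t=1$, enlarging $W_t$ to $\F^{d_t}$ does not lower the weight with coefficients $\bar a$. So some maximizer for $\bar a$ has $W_t=\F^{d_t}$ whenever $a_t>1$. It follows that $f(a)\ge f(\bar a)+\sum_t(a_t-\bar a_t)d_t$. Since $R\ge0$, inequality~\eqref{eq:distgoal} for $\bar a$ implies it for $a$.

\section{Discussion}

\subsection{Non-generic Side Information}

The outer bound holds for every instance, but it is not always tight. Let the data be $(y_1,y_2)$. Suppose user 1 knows nothing and wants $y_1$, while user 2 knows one linear function and wants both symbols. The bound equals $1$. It is met by sending $y_1$, unless user 2's function is a multiple of $y_1$, in which case the cost is $2$. Index coding instances can be special in this way, and our results do not settle them.

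\subsection{Field Size and Complexity}

The alphabet in Lemma~\ref{lem:sets} has bounded size, but the bound is large, and we have not optimized the field size needed for a given $\epsilon$. Likewise, Theorem~\ref{thm:generic} gives a finite computation for unequal dimensions, and we make no claim that it is efficient.

\subsection{Linear Codes with Few Users}

Theorem~\ref{thm:linear} identifies the best $\F$-linear rate only in the limit of many users. Its value for each fixed $K$ is not determined here.

\section{Conclusion}

We have found the generic capacity of linear computation broadcast for all numbers of users and all dimensions, which closes the factor-two gap of~\cite{YJ}. The answer is a linear program over subnetworks. Decomposing the network proves the converse, and layering the subnetworks gives a one-shot, zero-error code. The same program gives the generic rate region of distributed linear computation.

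\appendices

\section{Proof of Lemma~\ref{lem:generic}}
\label{app:generic}

Call a network \emph{positive} if $Y^*$ is the whole network, and \emph{negative} if $Y^*=0$. In a negative network every nonzero subnetwork has negative weight. Every quotient of a positive network has nonnegative weight.

A subnetwork $Y$ equals $Y^*$ if and only if $Y$ is positive and $\bU/Y$ is negative. Necessity follows from the definition of $Y^*$. For sufficiency, \eqref{eq:modular} gives, for every subnetwork $Y'$,
\[
\theta(Y')=\theta(Y'\cap Y)+\theta\big((Y'+Y)/Y\big)\le\theta(Y),
\]
with equality only if $Y'\subseteq Y$.

Let $p_+(\alpha)$ and $p_-(\alpha)$ be the probabilities that a uniform network of dimension $\alpha$ is positive and negative, respectively. Fix subspaces of dimensions $\beta=(v;u)$. They form a subnetwork $Y$ with probability $q^{-(\sum_tv_t)\sum_k(n_k-u_k)}$. Given this, $Y$ and $\bU/Y$ are independent and uniform, since they are disjoint blocks of the matrices in adapted bases. The number of choices of subspaces is a product of Gaussian binomial coefficients. It is a monic integer polynomial in $q$ of degree $\sum_tv_t(d_t-v_t)+\sum_ku_k(n_k-u_k)$. Hence
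\begin{equation}
\label{eq:count}
\Pr\{\dim Y^*=\beta\}=c_{\beta,\alpha}(q)\,p_+(\beta)\,p_-(\alpha-\beta),
\end{equation}
where $c_{\beta,\alpha}\in\mathbb Z[q,q^{-1}]$ has leading term $q^{\langle\beta,\alpha-\beta\rangle}$.

These probabilities sum to one. For $\alpha\ne0$, the terms $\beta=\alpha$ and $\beta=0$ are $p_+(\alpha)$ and $p_-(\alpha)$. The first is zero if $\theta(\alpha)<0$, and the second is zero if $\theta(\alpha)\ge0$. Starting from $p_\pm(0)=1$, induction shows that all $p_\pm(\alpha)$, and all terms~\eqref{eq:count}, are given by elements of $\mathbb Z[q,q^{-1}]$. Such an element that lies in $[0,1]$ for all prime powers equals $O(1/q)$ or $1-O(1/q)$. So exactly one vector, say $\beta^*(\alpha)$, has probability $1-O(1/q)$.

We claim that $\beta=\beta^*(\alpha)$ if and only if
\begin{equation}
\label{eq:star}
\beta^*(\beta)=\beta,\qquad\beta^*(\alpha-\beta)=0,\qquad\langle\beta,\alpha-\beta\rangle=0 .
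\end{equation}
If~\eqref{eq:star} holds, then~\eqref{eq:count} tends to one. Conversely, suppose that~\eqref{eq:count} tends to one. For large $q$ there are then a positive network $Y$ of dimension $\beta=(v;u)$ and a negative network $Y'$ of dimension $\alpha-\beta=(v';u')$.

Consider tuples of linear maps from each space of $Y$ to the corresponding space of $Y'$ that commute with the network maps. They are the solutions of $(\sum_tv_t)(\sum_ku'_k)$ homogeneous linear equations in $\sum_tv_tv'_t+\sum_ku_ku'_k$ unknowns. The image of a solution is a quotient of $Y$ and a subnetwork of $Y'$. Its weight is nonnegative, so it is zero. Only the zero solution exists, which gives $\langle\beta,\alpha-\beta\rangle\le0$. Now~\eqref{eq:count} can tend to one only if this exponent is zero and both probabilities tend to one. This is~\eqref{eq:star}.

Thus at most one $\beta\ne0,\alpha$ satisfies~\eqref{eq:star}. If none does, $\beta^*(\alpha)$ is $\alpha$ or $0$ according to whether $\theta(\alpha)\ge0$ or $\theta(\alpha)<0$. So $\beta^*$ obeys the recursion of Definition~\ref{def:rec}, and $\beta^*=\beta_\theta$. \hfill$\square$

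\section{Proof of Lemma~\ref{lem:gaps}}
\label{app:gaps}

For $K=1,2,3$ the sequence $x_i$ is, respectively,
\[
0,1;\qquad 0,\tfrac12,1;\qquad 0,\tfrac13,\tfrac12,\tfrac23,1 .
\]
In each case it is all of $\cB_K$, and the statements are checked directly.

Let $K\ge4$, and let $r\le1/2$ be the smaller root of $Kx(1-x)=1$. The function $\varphi$ is increasing on $[0,1)$, and $\varphi(x)\le x$ exactly on $[r,1-r]$. So $x_i$ increases to $r$, and $\cB_K$ is closed. Its gaps are $(x_i,x_{i+1})$ and $(1-x_{i+1},1-x_i)$. We have
\[
\varphi(1-x_{i+1})=\frac1{Kx_{i+1}}=1-x_i .
\]
This proves everything except the statement about bases.

Let $\rho_0=(1,0)$. Given $\rho_i=(v,u)$, put
\[
\rho_{i+1}=\begin{cases}(K(v-u),\,v),&i\text{ even},\\ (v-u,\,v/K),&i\text{ odd}.\end{cases}
\]
These are integer vectors, because $K$ divides $v$ when $i$ is odd. The slope of $\rho_i$ is $x_i$. The form $\psi(v,u)=v^2-Kuv+Ku^2$ satisfies $\psi(K(v-u),v)=K\psi(v,u)$. So $\psi(\rho_i)$ equals $1$ for even $i$ and $K$ for odd $i$. The determinant of $(\rho_i,\rho_{i+1})$ is $\psi(\rho_i)$ for even $i$ and $\psi(\rho_i)/K$ for odd $i$, hence always $1$. The unimodular map $(v,u)\mapsto(v,v-u)$ gives bases for the remaining gaps. \hfill$\square$

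\begin{thebibliography}{99}
\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{MN} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{SJ} H. Sun and S. A. Jafar, ``On the capacity of computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{YJ3} Y. Yao and S. A. Jafar, ``The capacity of 3 user linear computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{YJ} Y. Yao and S. A. Jafar, ``On the generic capacity of $K$-user symmetric linear computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{SGG} C. Suh, N. Goela, and M. Gastpar, ``Computation in multicast networks: Function alignment and converse theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1209.3358.
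\bibitem{MT} Y. Ma and D. Tuninetti, ``An achievable scheme for the $K$-user linear computation broadcast channel,'' preprint, 2025.
\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{Sun4} H. Sun, ``Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio,'' arXiv:2610.42023, 2026.
\bibitem{Sun} H. Sun, ``Capacity of generic symmetric distributed linear computation: The geometry of relations,'' arXiv:2611.09636, 2026.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{real} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
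\bibitem{Christ} M. Christ, ``The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete Abelian groups,'' preprint, 2013.
\bibitem{AJN} V. Anantharam, V. Jog, and C. Nair, ``Unifying the Brascamp--Lieb inequality and the entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, pp. 7665--7684, 2022.
\bibitem{LN} C. W. Lau and C. Nair, ``An entropic inequality in finite Abelian groups analogous to the unified Brascamp--Lieb inequality and the entropy power inequality,'' in \emph{Proc. IEEE ISIT}, 2024.
\bibitem{CLL} E. A. Carlen, E. H. Lieb, and M. Loss, ``A sharp analog of Young's inequality on $S^N$ and related entropy inequalities,'' \emph{J. Geom. Anal.}, vol. 14, 2004.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, and T. Tao, ``The Brascamp--Lieb inequalities: Finiteness, structure and extremals,'' \emph{Geom. Funct. Anal.}, vol. 17, 2008.
\bibitem{Reineke} M. Reineke, ``The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli,'' \emph{Invent. Math.}, vol. 152, 2003.
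\bibitem{Kac} V. G. Kac, ``Infinite root systems, representations of graphs and invariant theory,'' \emph{Invent. Math.}, vol. 56, 1980.
\bibitem{HH} M. Hochster and C. Huneke, ``Comparison of symbolic and ordinary powers of ideals,'' \emph{Invent. Math.}, vol. 147, 2002.
\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.
\end{thebibliography}

\end{document}
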